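\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\heading}[1]{\medskip\noindent{\bf\boldmath #1}\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hspace{.2cm}$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\half}{{\mathbf H}}
\newcommand{\bdry}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\calN}{{\mathcal N}}

\title{\bf Product regions and the tameness of\\ hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Brock, Bromberg,
Evans and Souto on the tameness of algebraic limits of geometrically
finite hyperbolic 3-manifolds. The argument uses only finite
generation of the fundamental group, so it also reproves the tameness
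theorem of Agol and Calegari--Gabai, cusps included. We embed a large
piece of the manifold in a negatively curved model and straighten one
surface in the model twice, once near the core and once far out an
end. The two copies bound a product, and this product lies in the
original manifold.
\end{abstract}

\section{Introduction}

A 3-manifold is called {\em tame} when it is homeomorphic to the
interior of a compact one. Marden \cite{Mar} asked whether finite
generation of the fundamental group forces a complete hyperbolic
3-manifold to be tame. Brock, Bromberg, Evans and Souto \cite{BBES}
answered his question for most limits of geometrically finite
manifolds.

\begin{theorem}\label{thm:limits}
An algebraic limit $N$ of geometrically finite hyperbolic 3-manifolds
is tame if its conformal boundary is non-empty, if it does not have
the homotopy type of a compression body, or if it is a strong limit of
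geometrically finite manifolds.
\end{theorem}

Our purpose is to give a simpler proof. We make no use of the
approximating sequence, and what we prove is the full answer to
Marden's question, due to Agol \cite{Ag} and Calegari and Gabai
\cite{CG}.

\begin{theorem}\label{thm:tame}
Every complete orientable hyperbolic 3-manifold with finitely
generated fundamental group is tame.
\end{theorem}

The limits in Theorem~\ref{thm:limits} have finitely generated
fundamental group, so that theorem is a special case of
Theorem~\ref{thm:tame}. As in \cite{BBES}, Ahlfors' measure conjecture
then follows from the work of Thurston, Bonahon and Canary (see
\cite{Can}).

Bonahon \cite{Bon} proved tameness for freely indecomposable groups,
and Canary and Minsky \cite{CM} and Evans \cite{Ev} showed that it
passes to type-preserving strong limits. The proof in \cite{BBES}
reduces Theorem~\ref{thm:limits} to this case, using deformations of
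cone-manifolds and theorems of Anderson and Canary. Brock and Souto
\cite{BS} treated the remaining algebraic limits. After \cite{Ag} and
\cite{CG}, further proofs of Theorem~\ref{thm:tame} were given by Soma
\cite{Som}, Choi \cite{Ch} and Bowditch \cite{Bow}.

\heading{Two copies of one surface.}
Let $N$ be as in Theorem~\ref{thm:tame}, and let $N_0$ be the
complement of its cusps. Our central result produces arbitrarily long
product regions in $N_0$.

\begin{theorem}{\sc (Product Regions)}\label{thm:product}
For each end $E$ of $N_0$ there are a compact set $K_1\subset N_0$ and
a number $n$ with the following property. For every compact
$K_2\subset N_0$ there is an embedded product $S\times[0,1]\subset
N_0$, meeting $\bdry N_0$ in $\bdry S\times[0,1]$, such that
$$S\times\{0\}\subset K_1,\qquad S\times\{1\}\subset E\sm K_2,$$
and $S$ is a compact connected surface with $-n\le\chi(S)<0$.
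\end{theorem}

Theorem~\ref{thm:tame} follows by stacking these products. To find
one, we take a fixed link of closed geodesics $\gamma$ and a closed
geodesic $\delta$ that reaches far into $E$. We embed a very large
piece $K$ of $N$ in a negatively curved manifold $N'$, homotopy
equivalent to $N$, that has a compact core containing
$\gamma\cup\delta$. Let $S$ be the boundary surface of this core that
faces $E$. We straighten $S$ in the complement of $\gamma$, and again
in the complement of $\gamma\cup\delta$. Each time, one curve on $S$
is forced to pass near the deleted link, and an area bound then keeps
the surface inside $K$. The first copy stays near $\gamma$. The second
encloses $\delta$, so it lies far out in $E$. The two are homotopic
and incompressible in $N'\sm\gamma$, so nearby embedded surfaces bound
a product, which lies in $K$.

\heading{Relation to earlier proofs.}
The shortest earlier proof known to us is Soma's, which is written for
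manifolds without cusps. It quotes Bonahon's theorem on exiting
geodesics, the theory of end reductions \cite{BT,My}, and Thurston's
theorem on covers of geometrically finite manifolds. It constructs
CAT$(-1)$ surfaces in a singular space, shows that they exit an end,
and then appeals to a separate tameness criterion (\cite{Sou} or
\cite[Sec.~6]{CG}). Of these ingredients we keep only Thurston's
theorem. Our other inputs are the core theorem and classical facts on
incompressible surfaces. We assume no case of tameness beyond the
geometrically finite one.

Several ideas are borrowed. Using a geodesic link to make a
compressible surface incompressible is Canary's device \cite{Can}. The
construction of $N'$ by drilling, covering, refilling and covering
again is Agol's \cite{Ag}. From Calegari and Gabai, and from Soma, we
take the use of geodesics as obstacles, the use of Thurston's theorem
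to supply $S$, and the test by intersection with a ray. Compressible
curves are used to bring surfaces back to a compact set by Souto
\cite{Sou} and Agol. Product regions obtained from homotopic singular
surfaces appear in \cite{Bon,CM,BS}. Choi also avoids end reductions,
by different means.

The simplification comes from three changes. First, a compact core of
a cover replaces the end reduction, and this lets $N'$ contain any
prescribed $K$. Second, both copies of $S$ are confined to $K$, so the
product is found directly and no tameness criterion is needed. Third,
we locate the surfaces by the coarea formula. This needs no control of
their intrinsic curvature, allows $\delta$ to wander anywhere in $N$,
and works in the presence of cusps.

\heading{Plan of the paper.}
Section~\ref{sec:prelim} states the results we quote.
Section~\ref{sec:main} locates the two surfaces, assuming the
existence of $N'$. Section~\ref{sec:product} proves
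Theorems~\ref{thm:product} and~\ref{thm:tame}, and
section~\ref{sec:models} constructs $N'$.

\section{Preliminaries}\label{sec:prelim}

All manifolds are orientable. Throughout, $N=\half^3/\Gamma$ with
$\Gamma$ finitely generated. We assume that $\Gamma$ is non-abelian
and that $N$ has infinite volume, since tameness is classical
otherwise.

\heading{Negative curvature.}
By {\em negatively curved} we mean complete, with sectional curvature
between two negative constants. We use the following standard facts
about such a 3-manifold (see \cite{BGS}). It is aspherical and
irreducible. An essential loop is homotopic either to a unique closed
geodesic, which is shortest in its class, or to arbitrarily short
loops. Every non-cyclic abelian subgroup of the fundamental group is
conjugate into a rank two cusp. Finally,
\begin{itemize}
\item[($\ast$)] a $\pi_1$-injective map of an annulus, with boundary
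in a union of disjoint cusps, is homotopic rel boundary into one of
them.
\end{itemize}

\heading{Cores and ends.}
Fix $\eps<1/10$ with $10\eps$ less than the Margulis constant. The
points of $N$ that lie on an essential loop of length at most $\eps$
form a disjoint union of compact {\em Margulis tubes} and finitely
many cusps \cite{Sul}. Let $Q$ be the union of the cusps, let
$N_0=N\sm\interior Q$, and let $p\colon N\to N_0$ be the retraction
along the vertical rays of $Q$. Decreasing $\eps$ changes $N_0$ only
by a collar.

Consider an irreducible 3-manifold with finitely generated fundamental
group, bounded by finitely many incompressible tori and open annuli.
By Scott \cite{Sc} and McCullough \cite{McC} it has a {\em relative
core}: a compact submanifold whose inclusion is a homotopy
equivalence, containing each boundary torus and meeting each boundary
annulus in an essential annulus.

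Fix a relative core $C$ of $N_0$. The closure $E$ of a component of
$N_0\sm C$ is a neighborhood of exactly one end, which we also call
$E$. It meets $C$ in a connected surface $S_E$ with
$2\chi(\Gamma)\le\chi(S_E)<0$ (see \cite[Sec.~1]{Bon}). A {\em product
neighborhood} of the end is one of the form $F\times[0,\infty)$, with
$F$ compact, that meets $\bdry N_0$ in $\bdry F\times[0,\infty)$. If
some neighborhood of the end meets no closed geodesic, then the end is
{\em geometrically finite} and has a product neighborhood
\cite{Mar,Bon}. All ends of a geometrically finite manifold are of
this kind.

Call a compact connected submanifold $K\subset N_0$ {\em standard} if
it contains a neighborhood of $C$, meets each component of $\bdry N_0$
in a torus or an annulus, and has $E\sm K$ connected for every $E$.
Standard sets exhaust $N_0$. Since $H_1(C)\to H_1(N_0)$ is onto, the
frontier of $K$ in $E$ is a connected surface, which we call a {\em
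section} of $E$.

Let $\Gamma_E<\Gamma$ be the image of $\pi_1(S_E)$. The curves of
$\bdry S_E$ determine conjugacy classes in $\Gamma_E$, its {\em
boundary classes}.

\begin{lem}\label{lem:endgroup}
The image of $\pi_1(E)$ is $\Gamma_E$. Up to conjugation, $\Gamma_E$
and its boundary classes depend only on the end, and not on the
relative core.
\end{lem}

\heading{Proof:}
In any cover of $N_0$, let $\hat E$ be a component of the preimage of
$E$, and let $\hat S\subset\hat E$ be the preimage of $S_E$. The
preimage of $C$ is a deformation retract of the cover. By excision,
$\hat S\to\hat E$ is an isomorphism on homology, both absolute and
relative to the boundary of the cover. In particular $\hat S$ is
connected, which for the universal cover gives the first assertion.

Now let $F$ be a section of $E$. Take the cover corresponding to the
image of $\pi_1(F)$, and let $\hat E$ contain a lift of $F$. Since $F$
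is homologous to $S_E$, the map $H_2(\hat S,\bdry\hat S)\to
H_2(S_E,\bdry S_E)$ is onto, so $\hat E\to E$ has degree one. Thus
$\pi_1(F)$ also has image $\Gamma_E$. The curves of $\bdry F$ are
parallel in $E$ to those of $\bdry S_E$. A sufficiently distant
section serves for any two relative cores, and the lemma follows.
\qed

The description of the ends, and Lemma~\ref{lem:endgroup}, apply
equally to the negatively curved manifolds $N'$ of
Theorem~\ref{thm:model} below.

\heading{Theorems on 3-manifolds.}
Let $M$ be a compact irreducible 3-manifold with non-abelian
fundamental group, and let $P\subset\bdry M$ be a union of disjoint
incompressible annuli and tori. The pair $(M,P)$ is {\em pared} if
every non-cyclic abelian subgroup of $\pi_1(M)$ is conjugate into $P$,
and every $\pi_1$-injective map of an annulus with boundary in $P$ is
homotopic rel boundary into $P$. The next theorem combines Thurston's
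hyperbolization theorem for Haken manifolds with his observation on
subgroups; see \cite{Mor}, and in particular \cite[Prop.~7.1]{Mor}.

\begin{theorem}[Thurston]\label{thm:thurston}
If $(M,P)$ is pared and $P\ne\bdry M$, then $\interior M\cup\interior
P$ is homeomorphic to the complement of the open cusps in a
geometrically finite hyperbolic manifold. Every cover of this
hyperbolic manifold with finitely generated fundamental group is
geometrically finite.
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Let $V$ be an irreducible 3-manifold bounded by incompressible tori
and open annuli. Let $S\subset V$ be a compact, connected, properly
embedded, $\pi_1$-injective surface with $\chi(S)<0$. Consider
homotopies of maps $(S,\bdry S)\to(V,\bdry V)$.
\begin{enumerate}
\item If the inclusion is homotopic to a map into an open set, then it
is homotopic to a proper embedding into that set.
\item Two disjoint proper embeddings homotopic to the inclusion bound
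a product $S\times[0,1]$ that meets $\bdry V$ in $\bdry S\times[0,1]$.
\end{enumerate}
\end{theorem}

Part (1) is the usual consequence of the theorem of Freedman, Hass and
Scott on least area surfaces \cite[Secs.~5, 7]{FHS}; see
\cite[Lem.~1.22]{Bon} and \cite[Sec.~2]{CM}. Part (2) is due to
Waldhausen \cite[Sec.~5]{Wa2}.

We also use the loop theorem, and the annulus theorem in the following
form \cite{Wa1}. Suppose $A_0$ and $A_1$ are disjoint
$\pi_1$-injective subsurfaces of the boundary of a 3-manifold, and an
essential loop in $A_0$ is homotopic into $A_1$. Then some properly
embedded annulus joins essential curves in $A_0$ and $A_1$. Lastly we
use Nielsen's theorem \cite[Ch.~13]{Hem}: a homotopy equivalence of
pairs $(S,\bdry S)\to(S',\bdry S')$ between compact surfaces is
homotopic to a homeomorphism.

\heading{Geodesic links.}
A finite union $\Delta^*$ of closed geodesics in $N$ may have
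crossings. We remove them as follows (cf.\ \cite[Sec.~5]{Can}). About
a crossing take small concentric balls $B_1\subset B_2$. Move the
$j$th strand by a diffeomorphism $\psi_j$, close to the identity and
supported in $B_2$, that is an isometry near $B_1$. Choose these so
that the strands become disjoint. In $B_2\sm B_1$ the strands are a
definite distance apart. Using cutoff functions there, replace the
metric near the $j$th strand by its push-forward under $\psi_j$.

The result is an embedded link $\Delta$ that is geodesic for a metric
$g$, and $g$ is hyperbolic near $\Delta$. We call $\Delta$ a {\em
geodesic link}. We always make the perturbation so small that $g$ has
curvature at most $-1/2$, that it changes lengths and areas by a
factor of at most $2$, and that $Q$ remains convex. Unless another
metric is named, lengths and areas in $N$ are hyperbolic.

Choose a thin hyperbolic tube $T$ about $\Delta$, of radius $r_0$,
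within distance $1$ of $\Delta^*$. For a sublink $L$, let $T_L$ be the
corresponding part of $T$. On it,
$$g=dr^2+\sinh^2\!r\,d\theta^2+\cosh^2\!r\,dz^2 .$$
Replace $\sinh$ and $\cosh$ by positive functions $a,b$ on
$(-\infty,r_0]$ that agree with them for $r\ge r_0/2$, have positive
first and second derivatives, and are multiples of $e^r$ near
$-\infty$. All sectional curvatures lie between the least and the
greatest of $-a''/a$, $-b''/b$ and $-a'b'/ab$. We transfer this metric
to $T_L\sm L$ by a diffeomorphism $\phi\colon(-\infty,r_0]\to(0,r_0]$
that is the identity near $r_0$. This gives the familiar negatively
curved {\em drilled metric} $g_L$ on the complement of $L$ (see
\cite{Koj}). It equals $g$ outside $T_L$, and changing $\phi$ changes
it by an isotopy.

\section{Drilling, straightening, and cutting}\label{sec:main}

Fix an end $E$ of $N_0$. Theorem~\ref{thm:product} is clear if $E$ has
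a product neighborhood, so we assume it has none. The following
theorem is proved in section~\ref{sec:models}.

\begin{theorem}{\sc (Models)}\label{thm:model}
Let $\Delta$ be a geodesic link with tube $T$. Let $K$ be a standard
set with $T\subset\interior(K\cup Q)$, and let $Q'\subset Q$ be
smaller cusps disjoint from $T$. There are a negatively curved
manifold $N'$ containing $(K\cup Q,g)$, and a relative core $C'$ of
$N'\sm\interior Q'$, such that
\begin{enumerate}
\item the inclusion $K\cup Q\to N$ extends to a homotopy equivalence
$N'\to N$, and
\item $T\subset\interior C'$, and $C'\sm L\to N'\sm L$ is a homotopy
equivalence for every sublink $L$.
\end{enumerate}
\end{theorem}

We call $N'$ a {\em model}, identify $\pi_1(N')$ with $\Gamma$, and
put $N_0'=N'\sm\interior Q$. By (1), $C$ is a relative core of $N_0'$.
Since sections are connected, $K$ is standard in $N_0'$ as well. So
the ends of $N_0'$ correspond to those of $N_0$, and no component of
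$N_0'\sm K$ has compact closure.

Let $S$ be the component of the frontier of $C'$ in $N'\sm\interior
Q'$ that faces the end corresponding to $E$. Then
$2\chi(\Gamma)\le\chi(S)<0$. A vertical isotopy, supported near $Q$
and taking $Q'$ to $Q$, carries $C'$ to a relative core of $N_0'$. It
carries $S$ to a properly embedded surface $S^0\subset N_0'$.

\begin{lem}\label{lem:gamma}
There is a finite union $\gamma^*$ of closed geodesics in $N$ with the
following property. Decrease $\eps$ so that $\gamma^*$ has distance at
least $2$ from $Q$. Suppose $\Delta^*\supset\gamma^*$, and let
$\gamma\subset\Delta$ be the corresponding sublink. Then in every
model,
\begin{enumerate}
\item $S$ is $\pi_1$-injective in $N'\sm\gamma$;
\item an essential simple closed curve on $S$ that is homotopic into
$Q$ in $N'\sm\gamma$ is parallel to a component of $\bdry S$;
\item some essential simple closed curve $c\subset S$ is homotopic in
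$N'$ into $\gamma$, possibly to a point.
\end{enumerate}
\end{lem}

\heading{Proof:}
Let $t_1,\dots,t_m$ generate $\Gamma$. Fixed point pairs of loxodromic
elements are dense among pairs of limit points. So there is a
loxodromic $h$ such that no $t_i$ takes its attracting fixed point to
its repelling one. As $k\to\infty$, the traces of the generators
$h^k,h^{k+1},t_1h^k,\dots,t_mh^k$ and of their pairwise products tend
to infinity. Hence $\Gamma$ has generators $s_i$ with all $s_i$ and
$s_is_j$ loxodromic. Put their closed geodesics in $\gamma^*$. By
Serre's lemma \cite[I.6.5]{Se}, if $\Gamma$ acts on a tree without
inversions and all $s_i$ and $s_is_j$ have fixed points, then $\Gamma$
fixes a vertex.

Let $\Sigma\subset C'\sm\gamma$ be a properly embedded disk or annulus
that is $\pi_1$-injective in $C'$. Apply Serre's lemma to the tree
dual to $\Sigma$. It shows that $\Sigma$ separates $C'$, and that one
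side has the same fundamental group as $\Sigma$. The boundary
component of that side containing $\Sigma$ is therefore a sphere or a
torus, respectively. So $\bdry\Sigma$ bounds a disk or an annulus
$\Sigma'\subset\bdry C'$, respectively.

By Theorem~\ref{thm:model}(2), we may check (1) and (2) in
$C'\sm\gamma$. If (1) fails, the loop theorem gives a disk $\Sigma$
whose boundary is essential in $S$. But the curves of $\bdry S$ are
essential in $C'$, so the disk $\Sigma'$ lies in $S$, a contradiction.
For a curve $a$ as in (2), the annulus theorem gives an annulus
$\Sigma$ from $a$ to an essential curve in $C'\cap\bdry Q'$. Then
$\Sigma'$ contains curves of $\bdry S$, all essential in $\Sigma'$,
and the one nearest to $a$ is parallel to $a$ in $S$.

If $S$ is not $\pi_1$-injective in $N'$, then (3) follows from the
loop theorem in $C'$. Otherwise, by Lemma~\ref{lem:endgroup}, there is
an isomorphism $\pi_1(S)\to\Gamma_E$ matching the boundary classes. By
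Nielsen's theorem, the elements of $\Gamma_E$ represented by simple
closed curves are the same for every surface with such an isomorphism,
so they depend only on $E$. Such a surface is not a pair of pants. If
it were, $\Gamma_E$ would be the Fuchsian group of the
thrice-punctured sphere. Since $E$ lifts homeomorphically to
$\half^3/\Gamma_E$, it would then have a product neighborhood. So
there are infinitely many classes of simple closed curves, while
$\Gamma_E$ has only finitely many cusps. Choose one loxodromic class
among them and add its geodesic to $\gamma^*$.
\qed

From now on $\gamma^*$ and $\eps$ are fixed, and
$\gamma\subset\Delta$. The curve $c$ is not parabolic in $\Gamma$, so
it is not parallel to $\bdry S$.

\begin{lem}{\sc (Straightening)}\label{lem:straight}
There is a constant $A$, depending only on $\Gamma$, with the
following property. In any model, let $L=\gamma$ or $L=\Delta$. Then
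for a suitable $\phi$ the inclusion of $S$ is homotopic, through maps
$(S,\bdry S)\to(N'\sm L,Q')$, to a piecewise smooth map $f$ such that
\begin{enumerate}
\item $f(\bdry S)$ lies as deep in $Q'$ as we wish,
\item $f(c)$ meets $T_L$, and its $g_L$-length is within $1$ of the
infimum in its free homotopy class in $N'\sm L$, and
\item the part of $f$ in $K\cup Q$ has area at most $A$.
\end{enumerate}
\end{lem}

\heading{Proof:}
We work in the metric $g_L$ on $N'\sm L$, where $c$ is essential by
Lemma~\ref{lem:gamma}(1). Represent $c$ by a closed geodesic if
possible. Otherwise represent it by a geodesic loop shorter than $1$
and than every component of $\gamma$. If this representative missed
$T_L$, it would be a geodesic loop in $N'$, hence essential there, and
so homotopic to a non-zero power of a component of $\gamma$. A closed
geodesic in that class runs along $\gamma$, and no loop in that class
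is shorter than the component. So the representative meets $T_L$.

Triangulate $S$, allowing identifications, with one vertex on $c$, one
on each boundary curve and no others, so that these curves are edges.
The number of triangles is bounded in terms of $\chi(\Gamma)$. Map $c$
to its representative and push $\bdry S$ deep into $Q'$. Then make the
other edges geodesic and fill each triangle by a geodesic cone. Since
deep cusps are convex, (1) and (2) hold.

A geodesic cone is ruled, so its Gauss curvature is at most the
ambient sectional curvature. By Gauss--Bonnet, the part of each
triangle where the ambient curvature is at most $-1/2$ has $g_L$-area
at most $2\pi$. This accounts for all of $K\cup Q$ except the region
$r<r_0/2$ of the drilled tubes. Now choose $\phi$ with $\phi(r)\le r$
and $\phi'\le3$ on $[r_0/2,r_0]$, and with $\phi$ and $\phi'$ very
small on $(-\infty,r_0/2]$. Passing from $g_L$ to $g$ multiplies areas
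by at most $3$ where $r\ge r_0/2$. The remaining compact part of the
surface is nearly collapsed onto $L$, so we may make its area less
than $1$. This gives (3).
\qed

\heading{Cutting along short curves.}
Let $d$ be the pseudo-distance on $N$ obtained by ignoring length
inside the $\eps$-neighborhoods of the Margulis tubes. These
neighborhoods are compact and lie at distance at least $\eps$ from one
another and from $Q$. So closed $d$-balls are compact. For $W\subset
N$, averaging $d(W,\cdot)$ over $\eps$-balls gives a smooth
$2$-Lipschitz function $u_W$. It is within $\eps$ of $d(W,\cdot)$ and
is constant on each Margulis tube. Put
$$R=2A/\eps+3,\qquad \calN(W)=\{y\in N: d(W,y)\le R+1\}.$$

Let $f$ be as in Lemma~\ref{lem:straight}. By the coarea formula on
$f^{-1}(K\cup Q)$, the set of $t$ for which $f$ gives the level set
$\{u_W\circ f=t\}$ length greater than $\eps$ has measure at most
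$2A/\eps$. Call $t\in[2,R]$ {\em good} for $W$ if this length is at
most $\eps$, if $t$ is a regular value on each simplex, and if $t$ is
not the value of $u_W$ on a Margulis tube. The good values have
measure at least $1$.

Call a simple closed curve $a\subset\interior S$ {\em short} if $f(a)$
has length at most $\eps$, misses the Margulis tubes, and has its
$\eps$-neighborhood in $(K\cup Q)\sm\gamma$. There are two
possibilities.
\begin{itemize}
\item $f(a)$ is null-homotopic in $N$. Then it bounds a disk in its
$\eps$-neighborhood, so $a$ bounds a disk in $S$ by
Lemma~\ref{lem:gamma}(1).
\item $f(a)$ is essential in $N$. Then it lies in $Q$, so $a$ cuts off
a collar of a component of $\bdry S$ by Lemma~\ref{lem:gamma}(2).
\end{itemize}
Since $\chi(S)<0$, the disks and collars cut off by finitely many
disjoint short curves are nested or disjoint. We call the maximal ones
{\em caps}. The closure of their complement is a connected subsurface,
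which we call a {\em body}.

Let $W_L$ be the closed $1$-neighborhood of the unperturbed geodesics
corresponding to $L$. It contains $T_L$.

\begin{lem}\label{lem:near}
Suppose $\calN(W_L)\subset K\cup Q$, and take $f$ with $f(\bdry S)$
outside $\calN(W_L)$. Then $f$ has a body $B\subset\interior S$ on
which $u_{W_L}\circ f\le R$, and $f(\bdry B)$ has total length at most
$\eps$.
\end{lem}

\heading{Proof:}
Write $u=u_{W_L}$ and choose a good value $t$. The level set
$\{u\circ f=t\}$ is a finite union of short curves. Let $B$ be the
body they determine. Then $f(B)$ lies on one side of the frontier of
the compact region $\{u\le t\}\subset N'$. We must rule out the
outside.

If $f(B)$ is outside, a point of $c$ that maps into $T_L$ lies in a
cap $D$. The curve $c$ is not contained in $D$. So this point lies on
an arc of $c\cap D$ with both ends on the short curve $a=D\cap B$. The
arc is embedded, and is therefore homotopic in $D$, rel endpoints, to
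an arc of $a$. The first arc runs from level $t\ge2$ to $T_L$ and
back, so its $g_L$-length is at least $2-\eps$. The second has
$g_L$-length at most $2\eps$. Exchanging them shortens $f(c)$ by more
than $1$, contrary to Lemma~\ref{lem:straight}(2).
\qed

\begin{lem}\label{lem:far}
In Lemma~\ref{lem:near} let $L=\Delta$. Let $U\subset E$ be a
connected neighborhood of the end with $\calN(U)\cap
W_\gamma=\varnothing$. Suppose a component $\delta$ of $\Delta$ passes
through a point $x\in\interior U$ outside $Q$. Then $f$ has a body
$B'\subset B$ on which $u_U\circ f\le R$.
\end{lem}

\heading{Proof:}
The values of $u_U\circ f$ on $\bdry B$ have measure at most $2\eps$,
so we may choose $t$ good for $U$ and not among them. The level set in
$B$ consists of short curves in $\interior B$. Together with $\bdry B$
they determine a body $B'\subset B$, on which either $u_U\circ f\le t$
or $u_U\circ f\ge t$. Suppose the latter.

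Let $\sigma$ be a proper ray in the interior of $N_0'$ that starts at
$x$, runs in $U$ until it leaves $K$, and then stays outside $K$. It
misses $Q$ and the $4\eps$-neighborhood of $f(B')$. Since $x\in C'$,
the algebraic intersection number of $\sigma$ with $S$ is $\pm1$. The
homotopy from $S$ to $f$ avoids $x$ and keeps $\bdry S$ in $Q$, so
$f\cdot\sigma=\pm1$. We obtain a contradiction by showing that each
cap $D$ of $B'$ contributes zero.

If $D$ is a disk, let $\hat N$ be the universal cover of $N'$. Lift
$f|_D$, and let $Z$ be the $g$-ball of radius $2\eps$ about a point of
its boundary. If $D$ is a collar, then by ($\ast$) both of its
boundary curves map into one component of $Q$. Let $\hat N$ be the
cover of $N'$ corresponding to this cusp, and let $Z$ be the
homeomorphic lift of the cusp. In both cases $f|_D$ lifts to a
relative cycle in $(\hat N,Z)$, and $H_2(\hat N,Z)=0$. Moreover $Z$ is
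convex and misses every lift of $\sigma$.

Let $\hat\sigma$ be a lift of $\sigma$, starting at $\hat x$. The lift
of $\delta$ through $\hat x$ is a proper geodesic line, since
$\pi_1(\hat N)$ has no loxodromic elements. By convexity, one of its
two rays from $\hat x$ misses $Z$. This ray also misses the lifted
cap, because $f(S)$ misses $\Delta$. A null-homologous relative cycle
has the same intersection number with any two proper rays from $\hat
x$ in $\hat N\sm Z$. So the lifted cap has intersection number zero
with $\hat\sigma$. Summing over $\hat\sigma$ gives
$f|_D\cdot\sigma=0$.
\qed

\section{Product regions}\label{sec:product}

\heading{Proof:} {\em (of Theorem~\ref{thm:product}).}
Let $n=-2\chi(\Gamma)$, and let $K_1$ be a standard set whose interior
in $N_0$ contains $p(\calN(W_\gamma))$. Given $K_2$, which we may take
to be standard and to contain $K_1$, make the following choices in
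order.

Choose a connected neighborhood $U\subset E$ of the end so that
$p(\calN(U))\subset E\sm K_2$. This is possible because a path of
bounded $d$-length from $N_0$ reaches only a bounded depth in $Q$, and
the part of $p^{-1}(K_2)$ of bounded depth is compact. Since $E$ is
not geometrically finite, some closed geodesic $\delta^*$ meets
$\interior U$ outside $Q$. Perturb $\gamma^*\cup\delta^*$ to a
geodesic link $\Delta=\gamma\cup\delta$ for which this remains true.
Choose a standard set $K\supset K_2$ whose interior in $N_0$ contains
$p(\calN(W_\Delta))$. Finally, take a model $N'$ for $\Delta$ and $K$.

Suppose a map $f$ from Lemma~\ref{lem:straight} has a body
$B\subset\interior S$. Replace each disk cap by a disk within $\eps$
of its boundary. Since $N'\sm\gamma$ is aspherical, this is a homotopy
in $N'\sm\gamma$. By ($\ast$), applied to the metric $g_\gamma$, each
collar cap can be homotoped into $Q$ and then shrunk onto its short
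curve. The resulting map $(S,\bdry S)\to(N'\sm\gamma,Q)$ has image
within $\eps$ of $f(B)$. Now compose with $p$, extended to $N'$ by the
identity outside $Q$. We obtain a map of pairs
$$(S,\bdry S)\to(V,\bdry V),\qquad V=N_0'\sm\gamma,$$
that is homotopic to the $\pi_1$-injective embedding $S^0$.

Do this twice: for $L=\gamma$ with the body of Lemma~\ref{lem:near},
and for $L=\Delta$ with the body of Lemma~\ref{lem:far}. The first map
has image in the interior of $K_1$. The second has image in $E\sm K_2$
and in the interior of $K$. By Theorem~\ref{thm:surfaces}(1) we may
replace them by embeddings with the same properties. By
Theorem~\ref{thm:surfaces}(2) these bound a product $X\cong
S\times[0,1]$ in $V$.

The frontier of $X$ lies in $K$. A component of $N_0'\sm K$ is
therefore either contained in $X$ or disjoint from it. It cannot be
contained in $X$, which is compact. So $X\subset K\subset N_0$.
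\qed

\heading{Proof:} {\em (of Theorems~\ref{thm:tame}
and~\ref{thm:limits}).}
Since $N$ is homeomorphic to the interior of $N_0$, it suffices to
show that each end $E$ of $N_0$ has a product neighborhood. Enlarge
the set $K_1$ of Theorem~\ref{thm:product} to a standard set
containing it in its interior. Let $F_0$ be the section of this set in
$E$, and let $E_0$ be the part of $E$ beyond $F_0$.

Let $K_2$ be a larger standard set, and let $X$ be a product given by
Theorem~\ref{thm:product}. The connected set $K_2\cap E_0$ misses the
frontier of $X$, and $X$ meets it along $F_0$. So $X\supset K_2\cap
E_0$. We can therefore choose products $X_k\cong S\times[0,1]$, for
$k\ge1$, such that the compact regions $X_k\cap E_0$ increase to
$E_0$. The frontier of the $k$th region consists of $F_0$ and the
outer surface $F_k$ of $X_k$, and we may take the $F_k$ disjoint.
After passing to a subsequence, $S$ does not depend on $k$.

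The surface $F_k$ lies in $X_{k+1}$ and separates $S\times\{0\}$ from
$S\times\{1\}$ there. So the projection $(F_k,\bdry F_k)\to(S,\bdry
S)$ has degree $\pm1$, and is onto on fundamental groups. The two
surfaces are homeomorphic and their fundamental groups are Hopfian, so
the projection is an isomorphism on $\pi_1$. It is then a homotopy
equivalence of pairs, and is homotopic to a homeomorphism. Apply
Theorem~\ref{thm:surfaces}(2) in a slight thickening of $X_{k+1}$. It
shows that the region between $F_k$ and $F_{k+1}$ is a product. The
union of these regions is a product neighborhood of $E$.
\qed

\section{Construction of the models}\label{sec:models}

\heading{Proof:} {\em (of Theorem~\ref{thm:model}).}
Since $\pi_1(K)$ is finitely generated and $C$ is a core, there is a
standard set $K^+\supset K$ such that $\pi_1(K)$ and $\pi_1(C)$ have
the same image in $\pi_1(K^+)$. Put $J=K^+\cup Q$. The group
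$\pi_1(J\sm\Delta)$ is finitely generated. Let $Y$ be the cover of
$(N\sm\Delta,g_\Delta)$ corresponding to its image in
$\pi_1(N\sm\Delta)$.

The set $J\sm\Delta$ lifts to an embedded copy in $Y$. In this copy,
put back $\Delta$ and restore the metric $g$ on $T$. Leave all other
preimages of $T\sm\Delta$ unchanged. The result is a negatively curved
manifold $\bar Y$ containing $(J,g)$, with a map $\bar Y\to N$ that is
the identity on $J$. In particular $\pi_1(C)$ injects into $\pi_1(\bar
Y)$. Let $N'$ be the cover of $\bar Y$ corresponding to $\pi_1(C)$. By
the choice of $K^+$, the set $K\cup Q$ lifts to $N'$. The map $N'\to
N$ is an isomorphism on fundamental groups of aspherical manifolds.
This proves (1).

Remove from $\bar Y$ the interiors of $T$, of $Q'$, and of small
neighborhoods of its other rank two cusps. There are finitely many of
the latter, since $\bar Y$ has a compact core and hence finitely many
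ends. What remains is homotopy equivalent to $Y$, so it has a relative
core, which contains $\bdry T$. Let $M$ be the union of this core with
$T$, and let $P$ be its intersection with the boundaries of the
removed cusps.

Then $M$ is a compact core of $\bar Y$, so it is irreducible, and the
facts on negative curvature in section~\ref{sec:prelim} show that
$(M,P)$ is pared. If $P$ were all of $\bdry M$, then $\bar Y$ would
have finite volume. So would $Y$, which is impossible because $Y$
covers $N\sm\Delta$. Thus Theorem~\ref{thm:thurston} applies.

Let $O\subset\bar Y$ be the union of $\interior M$ with the vertical
rays in the cusps over $\interior P$. It is homeomorphic to a
geometrically finite manifold, the added rays forming the cusps. Its
preimage $O'\subset N'$ is a connected cover with fundamental group
$\Gamma$. So $O'$ is also homeomorphic to a geometrically finite
manifold, and $O'\cap Q'$ is a union of cusps of that manifold. Hence
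$O'\sm\interior Q'$ is a product outside some compact submanifold
$C'$, which we may take to contain $T$ in its interior. For each
sublink $L$, the inclusion $C'\sm L\to O'\sm L$ is then a homotopy
equivalence.

By the choice of $M$, the inclusion $O\sm\interior T\to\bar
Y\sm\interior T$ is a homotopy equivalence. The same is true of the
inclusion between the preimages of these sets in $N'$. Glue back to
both the preimage of $T$, with $L$ deleted. This shows that $O'\sm
L\to N'\sm L$ is a homotopy equivalence, and so is $C'\sm L\to N'\sm
L$. Taking $L$ empty shows that $C'$ is a relative core, which
completes the proof.
\qed

\begin{thebibliography}{BBES}

\bibitem[Ag]{Ag} I.~Agol. Tameness of hyperbolic 3-manifolds.
{\em Preprint}, {\tt arXiv:math/0405568} (2004).

\bibitem[BGS]{BGS} W.~Ballmann, M.~Gromov, and V.~Schroeder.
{\em Manifolds of Nonpositive Curvature}. Birkh\"auser, 1985.

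\bibitem[Bon]{Bon} F.~Bonahon. Bouts des vari\'et\'es hyperboliques de
dimension 3. {\em Annals of Math.} {\bf 124}(1986), 71--158.

\bibitem[Bow]{Bow} B.~Bowditch. Notes on tameness.
{\em Enseign. Math.} {\bf 56}(2010), 229--285.

\bibitem[BT]{BT} M.~Brin and T.~Thickstun. Open, irreducible
3-manifolds which are end 1-movable. {\em Topology} {\bf 26}(1987),
211--233.

\bibitem[BBES]{BBES} J.~Brock, K.~Bromberg, R.~Evans, and J.~Souto.
Tameness on the boundary and Ahlfors' measure conjecture.
{\em Publ. Math. IH\'ES} {\bf 98}(2003), 145--166.

\bibitem[BS]{BS} J.~Brock and J.~Souto. Algebraic limits of
geometrically finite manifolds are tame. {\em Geom. Funct. Anal.}
{\bf 16}(2006), 1--39.

\bibitem[CG]{CG} D.~Calegari and D.~Gabai. Shrinkwrapping and the
taming of hyperbolic 3-manifolds. {\em J. Amer. Math. Soc.}
{\bf 19}(2006), 385--446.

\bibitem[Can]{Can} R.~Canary. Ends of hyperbolic 3-manifolds.
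{\em J. Amer. Math. Soc.} {\bf 6}(1993), 1--35.

\bibitem[CM]{CM} R.~Canary and Y.~Minsky. On limits of tame hyperbolic
3-manifolds. {\em J. Diff. Geom.} {\bf 43}(1996), 1--41.

\bibitem[Ch]{Ch} S.~Choi. Drilling cores of hyperbolic 3-manifolds to
prove tameness. {\em Preprint}, {\tt arXiv:math/0410381} (2004).

\bibitem[Ev]{Ev} R.~Evans. Tameness persists in weakly type-preserving
strong limits. {\em Amer. J. Math.} {\bf 126}(2004), 713--737.

\bibitem[FHS]{FHS} M.~Freedman, J.~Hass, and P.~Scott. Least area
incompressible surfaces in 3-manifolds. {\em Invent. Math.}
{\bf 71}(1983), 609--642.

\bibitem[Hem]{Hem} J.~Hempel. {\em 3-Manifolds}. Annals of Math.
Studies 86, Princeton University Press, 1976.

\bibitem[Koj]{Koj} S.~Kojima. Deformations of hyperbolic
3-cone-manifolds. {\em J. Diff. Geom.} {\bf 49}(1998), 469--516.

\bibitem[Mar]{Mar} A.~Marden. The geometry of finitely generated
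Kleinian groups. {\em Annals of Math.} {\bf 99}(1974), 383--462.

\bibitem[McC]{McC} D.~McCullough. Compact submanifolds of 3-manifolds
with boundary. {\em Quart. J. Math. Oxford} {\bf 37}(1986), 299--307.

\bibitem[Mor]{Mor} J.~Morgan. On Thurston's uniformization theorem for
three-dimensional manifolds. In {\em The Smith Conjecture}, pages
37--125. Academic Press, 1984.

\bibitem[My]{My} R.~Myers. End reductions, fundamental groups, and
covering spaces of irreducible open 3-manifolds. {\em Geom. Topol.}
{\bf 9}(2005), 971--990.

\bibitem[Sc]{Sc} P.~Scott. Compact submanifolds of 3-manifolds.
{\em J. London Math. Soc.} (2) {\bf 7}(1973), 246--250.

\bibitem[Se]{Se} J.-P.~Serre. {\em Trees}. Springer-Verlag, 1980.

\bibitem[Som]{Som} T.~Soma. Existence of ruled wrappings in hyperbolic
3-manifolds. {\em Geom. Topol.} {\bf 10}(2006), 1173--1184.

\bibitem[Sou]{Sou} J.~Souto. A note on the tameness of hyperbolic
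3-manifolds. {\em Topology} {\bf 44}(2005), 459--474.

\bibitem[Sul]{Sul} D.~Sullivan. A finiteness theorem for cusps.
{\em Acta Math.} {\bf 147}(1981), 289--299.

\bibitem[Wa1]{Wa1} F.~Waldhausen. Eine Verallgemeinerung des
Schleifensatzes. {\em Topology} {\bf 6}(1967), 501--504.

\bibitem[Wa2]{Wa2} F.~Waldhausen. On irreducible 3-manifolds which are
sufficiently large. {\em Annals of Math.} {\bf 87}(1968), 56--88.

\end{thebibliography}
\end{document}
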